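\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\uA}{\underline{A}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The algebraic $K$-theory of constant Green functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

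\begin{abstract}
We give a short proof of the two main results of Chan and Wisdom on the
algebraic $K$-theory of Green functors: the computation for the constant
$C_2$-Green functor on $\F_2$, and the $p$-complete computation for the
constant $C_{p^n}$-Green functor on $\Z$. Filtering a projective module by the
images of its restriction maps splits the $K$-theory of any constant
$C_{p^n}$-Green functor into the $K$-theories of $n+1$ commutative rings, and
both results follow. The proof uses no spectral sequence and no theorem on
global dimension. Separately, we give a short construction of their
$\G$-theory spectral sequence which works for every finite group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we give short proofs of the main theorems of Chan and Wisdom
\cite{CW25} on the algebraic $K$-theory of Green functors. Green functors for a
finite group $G$ are the coefficient rings of equivariant cohomology, and the
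basic examples are the constant Green functors $\uA$ on commutative rings $A$.
The $\uA$-modules are known in representation theory as cohomological Mackey
functors over $A$. The $K$-theory $K(\uA)$ is that of the finitely generated
projective ones.

The first main result of Chan and Wisdom concerns mod $2$ coefficients.

\begin{letterthm}[{\cite[Theorem A]{CW25}}]\label{thm:A}
For $G=C_2$ there is an equivalence of spectra
\[
  K(\underline{\F_2})\simeq K(\F_2)\vee K(\F_2).
\]
\end{letterthm}

The second concerns integral coefficients. Here $\G$ denotes the $K$-theory of
all finitely generated modules.

\begin{letterthm}[{\cite[Theorem B]{CW25}}]\label{thm:B}
Let $G=C_{p^n}$, where $p$ is any prime and $n\geq 1$. The map
$K(\underline{\Z})\to \G(\Z[C_{p^n}])$ given by evaluation at $G/e$ induces an
equivalence
\[
  \tau_{\geq 2}\big(K(\underline{\Z})^\wedge_p\big)\simeq
  \tau_{\geq 2}\big(\G(\Z[C_{p^n}])^\wedge_p\big).
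\]
\end{letterthm}

The proofs in \cite{CW25} have two stages. The first replaces $K$-theory by
$\G$-theory. It rests on theorems of Dugger--Hazel--May \cite{DHM24} and of
Arnold \cite{Arn81} (see also \cite{BSW17}), which say that these two Green
functors have finite global dimension. The second uses iterated geometric fixed
points to build a tower of $\G$-theory spectra. The tower is shown to split for
Theorem~\ref{thm:A}, and its spectral sequence gives Theorem~\ref{thm:B}. Later,
Wisdom \cite{Wis26} used nilpotent extensions to compute
$K_*(\underline{\F_q})[1/p]$ for $G=C_{p^n}$ and $q$ a power of $p$. This
recovers Theorem~\ref{thm:A} after inverting $2$, but leaves the $p$-torsion
undetermined.

\vspace{3mm}
\noindent\textbf{Methods.}
We avoid both stages by working directly with projective modules. The
restriction maps of a projective $\uA$-module are injective, and their images
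define a natural filtration. For $G=C_2$ this is just the exact sequence
\[
  0\to \underline{P(G/G)}\to P\to P'\to 0,
\]
in which $P'$ is zero at $G/G$ and is the cokernel of restriction at $G/e$. In
general each layer of the filtration is determined by a projective module over
a commutative ring, and has projective dimension at most one over $\uA$.
Quillen's resolution and additivity theorems then give the following.

\begin{letterthm}[Theorem~\ref{thm:splitting}]\label{thm:C}
Let $G=C_{p^n}$ and let $\phi_i$ be the $p^i$-th cyclotomic polynomial. For
every commutative ring $A$ there is an equivalence
\[
  K(\uA)\simeq \bigvee_{i=0}^n K\big(A[x]/(\phi_i)\big).
\]
\end{letterthm}

Theorem~\ref{thm:A} is the case $A=\F_2$, $G=C_2$. The case $A=\Z$ is the
integral formula
\[
  K(\underline{\Z})\simeq
  K(\Z)\vee K(\Z[\zeta_p])\vee\dots\vee K(\Z[\zeta_{p^n}]),
\]
which reduces Theorem~\ref{thm:B} to comparing $\Z[C_{p^n}]$ with its
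normalization. The case $A=\F_q$ determines the $p$-torsion left open in
\cite{Wis26}; see Example~\ref{ex:finite}.

We know of no earlier statement of Theorem~\ref{thm:C}, but the ideas in its
proof have precedents. Our layers behave like the standard modules in the
highest weight categories of Cline--Parshall--Scott \cite{CPS88}, and Chen and
Xi \cite{CX12} prove general $K$-theory splittings for rings stratified in this
way. The homological algebra of cohomological Mackey functors for cyclic groups
is studied in \cite{TW12,DH26}. Passing from a cyclic group ring to cyclotomic
rings is classical, both for lattices, in work of Endo and Miyata (see
\cite{EK14}), and for $\G$-theory, in work of Lenstra and Webb
\cite{Len81,Web86}.

The spectral sequence of \cite[Theorem C]{CW25} plays no part in the above.
Since it applies to non-constant Green functors too, we end with a short
construction of it, valid for every finite group. Here we follow Chan and Wisdom
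in applying localization to the isotropy filtration, but we identify the layers
using idempotents in a single ring.

\begin{letterthm}[Theorem~\ref{thm:SS}]\label{thm:D}
Let $G$ be a finite group with $n+1$ conjugacy classes of subgroups, such as
$C_{p^n}$, and let $R$ be a module-Noetherian $G$-Green functor. There are
explicit twisted group rings $R_0,\dots,R_n$ and a strongly convergent spectral
sequence
\[
  E^1_{s,k}=\G_s(R_k)\Rightarrow \G_s(R)
\]
with $E^{n+1}=E^\infty$.
\end{letterthm}

The remaining results of \cite{CW25}, on splitting the $\G$-theory tower and on
Green meadows, are neither used nor reproved here.

\vspace{3mm}
\noindent\textbf{Organization:}
Section~\ref{sec:review} recalls the definitions and the theorems of Quillen
that we use. Section~\ref{sec:modules} constructs the filtration, and
Section~\ref{sec:computations} deduces Theorems~\ref{thm:C}, \ref{thm:A}
and~\ref{thm:B}. Section~\ref{sec:G} proves Theorem~\ref{thm:D} and depends only
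on Section~\ref{sec:review}.

\section{Review of Green functors and \texorpdfstring{$K$}{K}-theory}
\label{sec:review}

\subsection{Green functors and their modules}

We refer to \cite{TW95,Bou97} for details. A $G$-Mackey functor $M$ has an
abelian group $M(G/H)$ for each $H\leq G$. These are related by compatible
restrictions $\res^H_L$, transfers $\tr^H_L$ and conjugations $c_g$, which
satisfy the double coset formula
\[
  \res^H_L\,\tr^H_J=\sum_{g\in L\backslash H/J}
  \tr^L_{L\cap gJg^{-1}}\;c_g\;\res^J_{g^{-1}Lg\cap J}.
\]
A \emph{Green functor} $R$ is a Mackey functor in which each $R(G/H)$ is a
commutative ring, and an \emph{$R$-module} $M$ is a Mackey functor in which each
$M(G/H)$ is an $R(G/H)$-module. In both cases restrictions and conjugations must
preserve products (and the unit of $R$), and transfers must satisfy the
Frobenius relations
\[
  \tr(\res(a)\cdot m)=a\cdot\tr(m),\qquad \tr(a\cdot\res(m))=\tr(a)\cdot m.
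\]

\begin{example}
The \emph{constant} Green functor $\uA$ has value $A$ at every orbit. Its
restrictions and conjugations are identities, and $\tr^H_L$ is multiplication
by $[H:L]$.
\end{example}

Exactness of a sequence of $R$-modules is checked at each orbit. The \emph{free}
$R$-module on $G/H$ is the one which represents $M\mapsto M(G/H)$. The sum of
these modules over conjugacy classes of subgroups is a compact projective
generator, so the category of $R$-modules is equivalent to the category of left
modules over a ring. Terms such as finitely generated and finitely presented
thus have their usual meaning.

We write $K(R)$ for the connective $K$-theory spectrum of the finitely generated
projective $R$-modules. As in \cite{CW25}, $R$ is \emph{module-Noetherian} if
finite generation passes to submodules. In that case $\G(R)$ is the $K$-theory
of the abelian category of finitely generated $R$-modules.

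\subsection{Quillen's theorems}

Theorems~\ref{thm:A} and~\ref{thm:C} need only the first two parts of the
following.

\begin{theorem}[{\cite[\S\S3--5]{Qui73}, \cite[Theorem 8]{Qui72}}]\leavevmode
\begin{enumerate}
\item \emph{(Additivity.)} Suppose an exact functor between exact categories has
a finite filtration by subfunctors, in which the inclusions are admissible
monomorphisms and the successive quotients are exact functors. Then its effect
on $K$-groups is the sum of the effects of these quotients.
\item \emph{(Resolution.)} Let $\mathcal P$ be a full subcategory of an exact
category $\E$, closed under extensions and kernels of admissible epimorphisms.
If every object of $\E$ has a finite resolution by objects of $\mathcal P$, then
$K(\mathcal P)\simeq K(\E)$. In particular $K(B)\simeq\G(B)$ for a Dedekind
domain $B$.
\item \emph{(Localization.)} A Serre subcategory $\T$ of an abelian category
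$\mathcal C$ gives a fiber sequence of spectra
$K(\T)\to K(\mathcal C)\to K(\mathcal C/\T)$.
\item \emph{(D\'evissage.)} If every object of an abelian category has finite
length, then the inclusion of the semisimple objects induces an equivalence on
$K$-theory.
\item \emph{(Finite fields.)} For $j\geq1$ we have $K_{2j}(\F_q)=0$ and
$K_{2j-1}(\F_q)\cong\Z/(q^j-1)$.
\end{enumerate}
\end{theorem}

\section{Modules over constant Green functors}\label{sec:modules}

In this section and the next, $A$ is a commutative ring and $G=C_{p^n}$ has
generator $x$. For $0\leq i\leq n$ let $G_i$ be the subgroup of \emph{index}
$p^i$, and write $M_i=M(G/G_i)$. Thus $M_0=M(G/G)$ and $M_n=M(G/e)$. We set
$M_{-1}=0$. The cyclotomic polynomials
\[
  \phi_0=x-1,\qquad
  \phi_i=1+x^{p^{i-1}}+x^{2p^{i-1}}+\dots+x^{(p-1)p^{i-1}}\quad(i\geq1)
\]
satisfy $\phi_0\cdots\phi_i=x^{p^i}-1$. Put
\[
  A_i=A[x]/(\phi_i),\qquad B_i=A[x]/(x^{p^i}-1).
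\]

\subsection{Free modules}

We begin by writing out the definitions in this notation. The next two lemmas
are standard.

\begin{lemma}\label{lem:diagram}
An $\uA$-module is the same as a diagram of $A[x]$-modules
\[
\begin{tikzcd}
  M_0 \ar[r,shift left,"r"] &
  M_1 \ar[l,shift left,"t"] \ar[r,shift left,"r"] &
  \cdots \ar[l,shift left,"t"] \ar[r,shift left,"r"] &
  M_n \ar[l,shift left,"t"]
\end{tikzcd}
\]
in which $x^{p^i}-1$ kills $M_i$, and both composites of the maps
$M_{i-1}\rightleftarrows M_i$ are multiplication by $\phi_i$.
\end{lemma}

\begin{proof}
Here $x$ acts by $c_x$, and $r$ and $t$ are the restrictions and transfers
between adjacent subgroups. All other restrictions and transfers are composites
of these. The module axioms say that the structure maps are $A$-linear and that
$t\circ r=p$ on $M_{i-1}$, where $\phi_i$ also acts as $p$. The double coset
formula for $G_i\leq G_{i-1}$ says that $r\circ t=\phi_i$ on $M_i$. For $j<i$
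this implies $r^{i-j}t^{i-j}=\phi_{j+1}\cdots\phi_i=\sum_{g\in G_j/G_i}c_g$ on
$M_i$, and the other double coset formulas follow by composing with powers of
$r$ or $t$.
\end{proof}

For $0\leq i\leq n$, let $F_i$ be the module
\[
\begin{tikzcd}
  B_0 \ar[r,shift left,"\phi_1"] &
  B_1 \ar[l,shift left,"1"] \ar[r,shift left,"\phi_2"] &
  \cdots \ar[l,shift left,"1"] \ar[r,shift left,"\phi_i"] &
  B_i \ar[l,shift left,"1"] \ar[r,shift left,"1"] &
  B_i \ar[l,shift left,"\phi_{i+1}"] \ar[r,shift left,"1"] &
  \cdots \ar[l,shift left,"\phi_{i+2}"] \ar[r,shift left,"1"] &
  B_i, \ar[l,shift left,"\phi_n"]
\end{tikzcd}
\]
where each arrow is induced by multiplication by its label. We set $F_{-1}=0$.

\begin{lemma}\label{lem:free}
The module $F_i$ is the free $\uA$-module on $G/G_i$.
\end{lemma}

\begin{proof}
It is generated by the element $1$ in level $i$. Given $m\in M_i$, put
$m_j=t^{i-j}m$ for $j\leq i$ and $m_j=r^{j-i}m$ for $j\geq i$. By
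Lemma~\ref{lem:diagram}, $rm_{j-1}=\phi_jm_j$ for $j\leq i$ and
$tm_j=\phi_jm_{j-1}$ for $j>i$. So the maps $B_{\min(i,j)}\to M_j$,
$f\mapsto fm_j$, form a morphism $F_i\to M$ sending the generator to $m$.
\end{proof}

\subsection{The restriction filtration}

We now relate $\uA$-modules to $A_i$-modules. For an $\uA$-module $M$, put
\[
  Q_iM=M_i/rM_{i-1}.
\]
This is an $A_i$-module, because $\phi_0$ kills $M_0$ and $\phi_i=r\circ t$ on
$M_i$ for $i\geq1$. In the other direction, an $A_i$-module $V$ determines the
$\uA$-module
\[
\Delta_iV=\Big(
\begin{tikzcd}
  0 \ar[r,shift left] &
  \cdots \ar[l,shift left] \ar[r,shift left] &
  0 \ar[l,shift left] \ar[r,shift left] &
  V \ar[l,shift left] \ar[r,shift left,"1"] &
  \cdots \ar[l,shift left,"\phi_{i+1}"] \ar[r,shift left,"1"] &
  V \ar[l,shift left,"\phi_n"]
\end{tikzcd}\Big),
\]
whose first copy of $V$ is in level $i$. The functor $\Delta_i$ is exact, and
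\begin{equation}\label{eq:orthogonal}
  Q_i\Delta_iV=V,\qquad Q_j\Delta_iV=0\quad(j\neq i).
\end{equation}

\begin{definition}
Let $\E$ be the full subcategory of $\uA$-modules $M$ such that every $r$ is
injective and every $Q_iM$ is a finitely generated projective $A_i$-module.
\end{definition}

By \eqref{eq:orthogonal}, $\Delta_i$ sends finitely generated projective
$A_i$-modules into $\E$.

\begin{lemma}\label{lem:exact}
The category $\E$ is closed under extensions, so it is an exact category, and
each $Q_i$ is exact on it. It contains all finitely generated projective
$\uA$-modules.
\end{lemma}

\begin{proof}
Let $0\to M'\to M\to M''\to0$ be exact with $M',M''\in\E$. By the snake lemma,
$r$ is injective on $M$ and $0\to Q_iM'\to Q_iM\to Q_iM''\to0$ is exact. This
proves the first sentence.

Since $\phi_j$ is monic, the map $\phi_j\colon B_{j-1}\to B_j$ is injective. Its
cokernel is $A_j$, and $B_0=A_0$. Hence $F_i\in\E$. Finally, $\E$ is closed
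under finite sums and summands.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:filtration}
Every $M\in\E$ has a natural filtration
$0=M^{(-1)}\subset M^{(0)}\subset\dots\subset M^{(n)}=M$ by objects of $\E$,
with natural isomorphisms
\[
  M^{(i)}/M^{(i-1)}\cong\Delta_iQ_iM.
\]
\end{lemma}

\begin{proof}
Use the injections $r$ to regard the levels of $M$ as a chain
$M_0\subset M_1\subset\dots\subset M_n$. Since $r\circ t=\phi_j$, the transfer
$M_j\to M_{j-1}$ is then multiplication by $\phi_j$. Consequently the chain
\[
  M^{(i)}=(M_0\subset\dots\subset M_{i-1}\subset M_i=M_i=\dots=M_i)
\]
is a submodule of $M$, and it lies in $\E$. The quotient $M^{(i)}/M^{(i-1)}$ is
zero in levels below $i$. From level $i$ on it is $M_i/M_{i-1}$, with identity
restrictions and with transfers $\phi_j$. This is $\Delta_iQ_iM$.
\end{proof}

\begin{corollary}\label{cor:resolution}
Every $M\in\E$ has a resolution $0\to P'\to P\to M\to0$ by finitely generated
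projective $\uA$-modules.
\end{corollary}

\begin{proof}
The claim is that $M$ is finitely presented of projective dimension at most one.
This property passes to extensions and summands, so by
Lemma~\ref{lem:filtration} it suffices to treat $M=\Delta_iA_i$. The diagram for
$F_i$ shows that $F_i^{(i)}=F_i$, that $F_i^{(i-1)}\cong F_{i-1}$, and that
$Q_iF_i=A_i$. So the lemma gives an exact sequence
\[
  0\to F_{i-1}\to F_i\to\Delta_iA_i\to0.\qedhere
\]
\end{proof}

\section{\texorpdfstring{$K$}{K}-theory computations}\label{sec:computations}

\subsection{The cyclotomic splitting}

We can now prove Theorem~\ref{thm:C}.

\begin{theorem}\label{thm:splitting}
The inclusion of the finitely generated projective modules in $\E$ and the
functors $\Delta_i$ induce equivalences
\[
  K(\uA)\xrightarrow{\ \simeq\ }K(\E)\xleftarrow{\ \simeq\ }
  \bigvee_{i=0}^nK(A_i).
\]
\end{theorem}

\begin{proof}
The left map is an equivalence by Corollary~\ref{cor:resolution} and the
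resolution theorem. For the right map, consider the homomorphisms
\[
  \Delta\colon\bigoplus_iK_*(A_i)\to K_*(\E),\qquad
  Q\colon K_*(\E)\to\bigoplus_iK_*(A_i)
\]
induced by the exact functors $\Delta_i$ and $Q_i$. By \eqref{eq:orthogonal},
$Q\Delta$ is the identity. By Lemma~\ref{lem:filtration} and the additivity
theorem, so is $\Delta Q=\sum_i(\Delta_iQ_i)_*$.
\end{proof}

\subsection{The \texorpdfstring{$K$}{K}-theory of
\texorpdfstring{$\underline{\F_2}$}{constant F2}}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $G=C_2$ we have $\phi_0=x-1$ and $\phi_1=x+1$, so $A_0\cong A_1\cong A$.
Take $A=\F_2$ in Theorem~\ref{thm:splitting}.
\end{proof}

\begin{example}\label{ex:finite}
More generally, let $G=C_{p^n}$ and $A=\F_q$ with $q$ a power of $p$. For
$i\geq1$ we have $A_i\cong\F_q[y]/(y^{d_i})$, where $d_i=p^i-p^{i-1}$.
Hesselholt and Madsen \cite{HM97} show that the relative groups
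$K_*(\F_q[y]/(y^d),(y))$ vanish in even degrees and equal
$\mathbb W_{jd}(\F_q)/V_d\mathbb W_j(\F_q)$ in degree $2j-1$. Here $\mathbb W_m$
denotes big Witt vectors of length $m$, and $V_d$ is the Verschiebung. Hence for
$j\geq1$ we have $K_{2j}(\underline{\F_q})=0$ and
\[
  K_{2j-1}(\underline{\F_q})\cong\big(\Z/(q^j-1)\big)^{n+1}\oplus
  \bigoplus_{i=1}^n\mathbb W_{jd_i}(\F_q)/V_{d_i}\mathbb W_j(\F_q).
\]
For $G=C_3$ this gives $K_1(\underline{\F_3})\cong(\Z/2)^2\oplus\Z/3$, which
agrees with the computer calculation in \cite{Wis26}.
\end{example}

\subsection{The \texorpdfstring{$K$}{K}-theory of
\texorpdfstring{$\underline{\Z}$}{constant Z}}

Now take $A=\Z$, so that $A_i=\Z[\zeta_{p^i}]$ is a Dedekind domain. Put
\[
  S=\Z[C_{p^n}]=\Z[x]/(\phi_0\cdots\phi_n),\qquad
  \OO=A_0\times\dots\times A_n.
\]

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Evaluation $M\mapsto M_n$ is an exact functor from $\E$ to finitely generated
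$S$-modules, and it sends $\Delta_iV$ to $V$. So Theorem~\ref{thm:splitting} and
the equivalence $K(\OO)\simeq\G(\OO)$ identify the map
$K(\underline\Z)\to\G(S)$ with the map $\rho\colon\G(\OO)\to\G(S)$ given by
restriction of scalars along $S\to\OO$. We compute the fiber of $\rho$.

Let $\T_\OO$ and $\T_S$ be the categories of finitely generated modules killed
by a power of $p$. Localization gives a map of fiber sequences
\[
\begin{tikzcd}
  K(\T_\OO)\ar[r]\ar[d] & \G(\OO)\ar[r]\ar[d,"\rho"] & {\G(\OO[1/p])}\ar[d]\\
  K(\T_S)\ar[r] & \G(S)\ar[r] & {\G(S[1/p]).}
\end{tikzcd}
\]
For $i<j$ we have $\phi_j\equiv p\pmod{\phi_i}$. Hence $S[1/p]\cong\OO[1/p]$ by
the Chinese remainder theorem, and the right vertical map is an equivalence.

Modulo $p$, each $\phi_i$ is a positive power of $x-1$. So each of the rings
$S,A_0,\dots,A_n$ has exactly one simple module killed by $p$, namely $\F_p$
with $x$ acting as $1$. D\'evissage therefore identifies the left vertical map
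with the fold map $K(\F_p)^{\vee(n+1)}\to K(\F_p)$, whose fiber is
$K(\F_p)^{\vee n}$. We obtain a fiber sequence
\[
  K(\F_p)^{\vee n}\to K(\underline\Z)\to\G(\Z[C_{p^n}]).
\]
The group $K_0(\F_p)$ is $\Z$ and the higher $K$-groups of $\F_p$ are finite of
order prime to $p$, so $K(\F_p)^\wedge_p\simeq H\Z_p$. After $p$-completion the
fiber is thus concentrated in degree $0$, and the second map is an isomorphism
on $\pi_s$ for all $s\geq2$.
\end{proof}

\begin{remark}
The finiteness of global dimension used in \cite{CW25} also follows from
Section~\ref{sec:modules}. Suppose each $A_i$ is a field or a Dedekind domain,
and let $N$ be the kernel of a map $f\colon P\to P'$ of finitely generated
projective $\uA$-modules. The image of $f$ has injective restrictions, so $Q_iN$
embeds in $Q_iP$ by the snake lemma. Hence $N\in\E$, and the cokernel of $f$ has
projective dimension at most $3$ by Corollary~\ref{cor:resolution}.
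\end{remark}

\section{The \texorpdfstring{$\G$}{G}-theory spectral sequence}\label{sec:G}

In this section $G$ is any finite group and $R$ is a module-Noetherian $G$-Green
functor. We start with a standard fact about idempotents.

\begin{lemma}\label{lem:idempotent}
Let $e$ be an idempotent in a left Noetherian ring $\Lambda$. Then $e\Lambda e$
is left Noetherian, and there is a fiber sequence
$\G(\Lambda/\Lambda e\Lambda)\to\G(\Lambda)\to\G(e\Lambda e)$.
\end{lemma}

\begin{proof}
Let $M$ be a finitely generated $\Lambda$-module. Every $e\Lambda e$-submodule
$N\subset eM$ equals $e(\Lambda N)$, so $eM$ is Noetherian. Taking $M=\Lambda e$
gives the first claim. The exact functor $M\mapsto eM$ kills precisely the
$\Lambda/\Lambda e\Lambda$-modules. On the Serre quotient it has inverse
$V\mapsto\Lambda e\otimes_{e\Lambda e}V$, because
$e(\Lambda e\otimes_{e\Lambda e}V)=V$ and $e$ kills the kernel and cokernel of
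$\Lambda e\otimes_{e\Lambda e}eM\to M$. Now apply localization.
\end{proof}

List representatives $H_0,\dots,H_n$ of the conjugacy classes of subgroups of
$G$ so that their orders do not decrease. Let $\Lambda$ be the ring of natural
additive endomorphisms of the functor $M\mapsto\bigoplus_kM(G/H_k)$ on
$R$-modules. This functor is represented by the generator of
Section~\ref{sec:review}, so it identifies $R$-modules with left
$\Lambda$-modules, and $\Lambda$ is left Noetherian. Let $e_k\in\Lambda$ be the
projection onto $M(G/H_k)$, and let $\Lambda_k$ be the quotient of $\Lambda$ by
the two-sided ideal generated by $e_0,\dots,e_{k-1}$. Finally, put
\[
  R_k=\Big(R(G/H_k)\Big/\sum_{L\lneq H_k}\tr_L^{H_k}R(G/L)\Big)_\theta
  \big[N_G(H_k)/H_k\big].
\]
The subscript $\theta$ indicates the twisted group ring, with product
$(ag)(bh)=a\,c_g(b)\,gh$. For $G=C_{p^n}$ these are the rings of
\cite[Theorem C]{CW25}. They also appear in Bouc's classification of simple
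$R$-modules \cite{Bou97}, and we claim no novelty for the next lemma.

\begin{lemma}\label{lem:corner}
There is a ring isomorphism $e_k\Lambda_ke_k\cong R_k$.
\end{lemma}

\begin{proof}
The free $R$-module on $G/J$ is $X\mapsto R(G/J\times X)$, where $R$ is extended
additively to finite $G$-sets \cite{Bou97}. By the Yoneda lemma, the natural
operations $M(G/J)\to M(G/H)$ form the group $R(G/J\times G/H)$. This has one
direct summand for each double coset $HgJ$. The summand is $R(G/L_g)$, where
$L_g=H\cap gJg^{-1}$, and its element $a$ acts by
\begin{equation}\label{eq:operation}
  m\mapsto\tr^H_{L_g}\big(a\cdot\res^{gJg^{-1}}_{L_g}c_gm\big).
\end{equation}

Take $H=H_k$. The kernel of $e_k\Lambda e_k\to e_k\Lambda_ke_k$ is
$I=\sum_{j<k}e_k\Lambda e_j\Lambda e_k$. We claim that $I$ is spanned by the
composites $\tr^H_L\circ u$, where $L\lneq H$ and $u\colon M(G/H)\to M(G/L)$ is
an operation. These composites lie in $I$ because $L$ is conjugate to some $H_j$
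with $j<k$. They span $I$ because $L_g\lneq H$ in \eqref{eq:operation} whenever
$J=H_j$ with $j<k$.

It follows that $I$ contains every summand of $e_k\Lambda e_k$ with
$g\notin N_G(H)$. The other summands consist of the operations $a\,c_g$, with
$a\in R(G/H)$ and $g\in N_G(H)/H$. Expand $u$ using \eqref{eq:operation} and
apply the Frobenius relation. Each term of $\tr^H_L\circ u$ then lies in the
summand of $HgH$, and for $g\in N_G(H)$ these terms are exactly the operations
$\tr^H_L(a)\,c_g$ with $a\in R(G/L)$. So $e_k\Lambda e_k/I$ is $R_k$ as an
abelian group. The products agree because
$(a\,c_g)\circ(b\,c_h)=a\,c_g(b)\,c_{gh}$.
\end{proof}

\begin{theorem}\label{thm:SS}
There is a strongly convergent spectral sequence
\[
  E^1_{s,k}=\G_s(R_k)\Rightarrow\G_s(R),\qquad
  d_\ell\colon E^\ell_{s,k}\to E^\ell_{s-1,k+\ell},
\]
concentrated in $0\leq k\leq n$. In particular $E^{n+1}=E^\infty$.
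\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:idempotent} and~\ref{lem:corner}, the cofiber of
$\G(\Lambda_{k+1})\to\G(\Lambda_k)$ is $\G(R_k)$. Take the spectral sequence of
the finite filtration
\[
  0=\G(\Lambda_{n+1})\to\G(\Lambda_n)\to\dots\to\G(\Lambda_0)=\G(R).\qedhere
\]
\end{proof}

\end{document}
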